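\documentclass[a4paper,aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}

\begin{document}

\title{Non-Einstein AdS$_3$ black holes with non-vanishing charges at the chiral point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exact non-Einstein solutions of chiral gravity that have been discussed
in the literature carry no conserved charges and have causal pathologies or
singularities visible from the boundary. We present an exact family, depending
on an arbitrary function, that obeys Brown-Henneaux boundary conditions, has
arbitrary positive mass, and decays to a non-extremal BTZ black hole. For an
open set of profiles we prove that the exterior is free of closed causal
curves and naked singularities at all finite times. Black holes with such an
exterior exist in Topologically Massive Gravity at $\mu l=1$, and at every
point of the line $c_L=0$ when New Massive Gravity is added. The construction
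extends to any local higher-derivative theory of the metric with $c_L=0$. The
solutions are always regular at late times, and we give a sharp condition on
one coupling-dependent number for the exterior to be regular at all times.
Thus no higher-curvature deformation of chiral gravity removes the
non-Einstein black holes.
\end{abstract}

\maketitle

\section{Introduction}

Chiral gravity \cite{CG} is Topologically Massive Gravity (TMG) \cite{TMG} at
the point $\mu l=1$, where the left central charge vanishes, supplemented with
Brown-Henneaux boundary conditions \cite{BH}. Much of the discussion about its
consistency has turned on whether it has any acceptable solutions besides
those of General Relativity. Maloney, Song and Strominger \cite{MSS} showed
that the non-Einstein modes of AdS$_3$ are obstructed at second order, and
that stationary, axially symmetric solutions are Einstein spaces. They raised
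the possibility that all solutions are.

Comp\`ere, de Buyl and Detournay \cite{CdBD} then found an exact
time-dependent non-Einstein solution. Its charges vanish and it has naked
closed timelike curves, so the existence of physical solutions was left open;
see also \cite{Cunliff}. Giribet, Goya and Leston \cite{GGL} showed that the
solution survives on the line $c_L=0$ of TMG coupled to New Massive Gravity
(NMG) \cite{NMG}, enlarged the family, and again found vanishing charges. They
asked whether non-Einstein solutions with non-zero charges exist and, if so,
whether they can avoid closed timelike curves and naked singularities. They
also considered whether a deformation of the action could exclude
non-Einstein spaces altogether. The analogous solutions found later in Minimal
Massive Gravity have zero charges \cite{GV}, and those of Exotic Massive
Gravity have closed timelike curves \cite{EMG}.

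Here we will address these questions with the metric (we set $l=1$ and
$\varphi\sim\varphi+2\pi$)
\begin{equation}
ds^2=\Big(\frac{dr}{r}+2k\,dt\Big)^2+r^2(-dt^2+d\varphi^2)
+(h-k^2)(dt+d\varphi)^2,
\label{BH}
\end{equation}
where
\begin{equation}
h=\kappa^2+\Big[(r^2-k^2)\Phi-\frac{k}{2}\Phi'\Big]\zeta^2
-\frac{q k^2}{6}\,\Phi^2\zeta^4+\Psi\,\zeta^{\nu-1},
\qquad \zeta=\frac{e^{-2kt}}{r}.
\label{hBH}
\end{equation}
The constants $k,\kappa>0$ are arbitrary, and $\Phi$, $\Psi$ are arbitrary
smooth periodic functions of $t+\varphi$. The numbers $q$ and $\nu$ are fixed
by the theory. The last term is included only if the theory has a massive mode
with $\nu>1$. If it has one with $\nu=5$, then $q$ is not defined and we set
$\Phi=0$. In chiral gravity proper, $q=1$ and $\Psi=0$. For every local theory
of the metric with $c_L=0$ we will prove the following.

\begin{enumerate}
\item[(a)] The metric (\ref{BH})-(\ref{hBH}) is an exact solution. It is not
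an Einstein space unless $\Phi$ and $\Psi$ vanish identically.
\item[(b)] It obeys Brown-Henneaux boundary conditions and has
$M=|J|=c_Rk^2/6$.
\item[(c)] To the future of some slice $t=t_0$ it is a black hole with regular
exterior, which approaches the BTZ solution \cite{BTZ} exponentially.
\item[(d)] Suppose that $\Psi\geq0$, and that either $\Phi\equiv0$ or
\begin{equation}
q\leq\tfrac32,\qquad \Phi>0,\qquad \Phi'\leq2k\Phi .
\label{cond}
\end{equation}
Then the exterior is regular for all $t\in\mathbb R$: it has no closed causal
curves and no naked singularities.
\item[(e)] If $q>3/2$, $\Psi=0$ and $\Phi$ is a positive constant, closed
timelike curves are visible from the boundary.
\end{enumerate}

The precise meaning of a regular exterior is given in Section IV. Statement
(d) provides non-Einstein black holes in chiral gravity and at every point of
the chiral line studied in \cite{GGL}.

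Several ingredients come from earlier work. Locally, (\ref{BH}) is a Kundt
metric, and in TMG it belongs to the class that Chow, Pope and Sezgin
\cite{CPS} obtained without regard to asymptotics; see \cite{KK} for NMG. The
idea that an AdS-wave can describe a ringing BTZ black hole is due to Sachs
\cite{Sachs}, and was developed by Flory and Sachs \cite{FS}. Their solutions
correspond to $\Phi=0$, $\kappa=k$ and constant $\Psi$, and become Einstein
spaces at the chiral point of TMG. Linear quasinormal modes at that point were
studied in \cite{SachsLog}. The simplification of higher-derivative equations
by counting boost weights is known from the study of universal metrics
\cite{GST,KMPP}. What we add is the black hole with hair $\Phi$, its existence
in an arbitrary chiral theory, and the proof of its causal properties.

\section{Chiral theories in AdS$_3$}

\subsection{Field equations}

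We consider actions that consist of a gravitational Chern-Simons term and a
covariant Lagrangian. The latter may be any smooth function of the metric, the
volume form, the curvature and finitely many of its covariant derivatives. We
write the field equations as $E_{\mu\nu}=0$, normalized so that the
Einstein-Hilbert term $R/16\pi G$ contributes $G_{\mu\nu}$, and we assume that
AdS$_3$ of unit radius is a solution. The tensor $E_{\mu\nu}$ is local,
identically conserved, and covariant under diffeomorphisms that preserve the
orientation.

The main example is the theory of \cite{GGL},
\begin{equation}
E_{\mu\nu}=G_{\mu\nu}+\lambda g_{\mu\nu}+\frac1\mu C_{\mu\nu}
+\frac{1}{2m^2}K_{\mu\nu},\qquad \lambda=-1+\frac1{4m^2},
\label{GMG}
\end{equation}
where $C_{\mu\nu}=\varepsilon_\mu{}^{\alpha\beta}\nabla_\alpha
(R_{\beta\nu}-\frac14Rg_{\beta\nu})$ and
\begin{equation}
K_{\mu\nu}=2\square R_{\mu\nu}-\tfrac12\nabla_\mu\nabla_\nu R
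+4R_{\mu\alpha\nu\beta}R^{\alpha\beta}-\tfrac32RR_{\mu\nu}
-\big(\tfrac12\square R+R_{\alpha\beta}R^{\alpha\beta}-\tfrac38R^2\big)g_{\mu\nu}.
\end{equation}
TMG is the case $1/m^2=0$.

\subsection{Asymptotic conditions and charges}

In coordinates $(\rho,y^\pm)$, the Brown-Henneaux conditions require the
deviation from $d\rho^2/\rho^2-\rho^2dy^+dy^-$ to satisfy
\begin{equation}
\Delta g_{ij}=\mathcal O(1),\qquad \Delta g_{\rho i}=\mathcal O(\rho^{-3}),
\qquad \Delta g_{\rho\rho}=\mathcal O(\rho^{-4}),\qquad i,j=\pm .
\label{bc}
\end{equation}
We use the covariant definition of the charges \cite{BB}, as in \cite{MSS}.
The variation of the charge associated to a vector $\xi$ is the integral, over
a circle at infinity, of a local one-form $\chi_\xi[\delta g;g]$ that is
linear in $\xi$ and in $\delta g$. We will need two standard properties, valid
when $g$ is a solution. First, if $\xi$ is a Killing vector of $g$, then
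$d\chi_\xi$ is the dual of $\xi^\mu\delta E_{\mu\nu}dx^\nu$ times a constant
that does not depend on the theory. Second, if $\delta g$ solves the
linearized equations, then
\begin{equation}
d\chi_\xi=\omega(\delta g,\mathcal L_\xi g),
\label{flux}
\end{equation}
where the symplectic current $\omega$ is local and bilinear.

A BTZ black hole with $g_{++}\to\kappa^2$ and $g_{--}\to k^2$ has horizon
radii $|k\pm\kappa|$. Its charges, measured from the massless black hole, are
\cite{KL}
\begin{equation}
L_0=\frac{c_L}{6}\kappa^2,\qquad \bar L_0=\frac{c_R}{6}k^2,\qquad
M=L_0+\bar L_0,\qquad |J|=|L_0-\bar L_0| .
\label{BTZcharges}
\end{equation}
For definiteness we quote $|J|$ for $c_R\geq0$; in general $J=\pm M$ when
$c_L=0$. For the theory (\ref{GMG}),
\begin{equation}
c_{L,R}=\frac{3}{2G}\Big(1\mp\frac1\mu+\frac1{2m^2}\Big).
\label{cc}
\end{equation}
On the line $c_L=0$ this gives $c_R=3/(G\mu)$, which vanishes only at the
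parity-even point $1/\mu=0$.

\section{Exact solutions}

\subsection{Reduction of the field equations}

Consider the \textit{ansatz}
\begin{equation}
ds^2=\frac{dz^2+2\,du\,dv}{z^2}+h\,du^2,\qquad h=a(u,z)\,v+b(u,z),
\label{ansatz}
\end{equation}
with orientation $\varepsilon_{uvz}=\sqrt{-g}=z^{-3}$. The inverse metric is
\begin{equation}
g^{-1}=z^2\big(\partial_z^2+2\,\partial_u\partial_v-z^2h\,\partial_v^2\big).
\label{inverse}
\end{equation}
Write $\theta=z\partial_z$ and $H=z^2h$. The metric $dz^2+2dudv+Hdu^2$ has
Ricci tensor $H_{vz}\,du\,dz-\frac12H_{zz}\,du^2$, and the conformal factor
$z^{-2}$ adds $(H_z/2z)\,du^2-2g$ to it. Hence $R=-6$, and the traceless
tensor $S_{\mu\nu}=R_{\mu\nu}+2g_{\mu\nu}$ is
\begin{equation}
S=z(\theta+2)a\;du\,dz-\tfrac12\theta(\theta+2)h\;du^2 .
\label{S}
\end{equation}

We claim that in every theory of our class
\begin{equation}
E=2zA_1(\theta)a\;du\,dz
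+\big[A_2(\theta)h+z^2A_3(\theta)\partial_ua+z^4U(a)\big]du^2 ,
\label{E}
\end{equation}
where the $A_i$ are polynomials and $U$ is a quadratic form in
$a,\theta a,\theta^2a,\dots$, all with constant coefficients.

To prove this, note that the form (\ref{ansatz}) is preserved by translations
of $u$, and also by $v\to v+v_0$, which replaces $b$ by $b+v_0a$. It is thus
enough to compute $E_{\mu\nu}$ at $u=v=0$, and to replace $b$ by $h$ at the
end. At $u=v=0$ each component is a smooth function of $z$ and of finitely
many variables $\partial_u^i\theta^ja$ and $\partial_u^i\theta^jb$.

The boost $(u,v)\to(\sigma u,v/\sigma)$ also preserves (\ref{ansatz}). It
multiplies these variables by $\sigma^{i+1}$ and $\sigma^{i+2}$, respectively.
By covariance, $E_{\mu\nu}$ is homogeneous, with weight equal to its number of
$u$ indices minus its number of $v$ indices. All the variables have positive
weight. Taylor's theorem at $\sigma\to0$ then shows that each component is a
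polynomial of the corresponding weight.

Components of weight zero or less are therefore independent of $a$ and $b$,
and they vanish because AdS$_3$ is a solution. The component $E_{uz}$ has
weight one, so it is linear in the $\theta^ja$. The component $E_{uu}$ has
weight two, so it is a combination of $\theta^jb$, $\partial_u\theta^ja$ and
$\theta^ia\,\theta^ja$. Finally, under the dilation
$(u,v,z)\to\sigma(u,v,z)$ the quantities $a$, $b$, $\partial_u$ and
$E_{\mu\nu}$ have dimensions $3$, $2$, $1$ and $2$. This fixes the powers of
$z$ and proves (\ref{E}).

The polynomials are related to each other. For a tensor of the form (\ref{E}),
the identity $\nabla^\mu E_{\mu u}=0$ reads
$\partial_vE_{uu}+\theta(E_{uz}/z)=0$, so $A_2=-\theta A_1$. Moreover,
$a=z^{-2}$, $b=0$ gives $S=0$. That metric is locally AdS$_3$, so $A_1(-2)=0$.
Consequently there is a polynomial $P$ such that
\begin{equation}
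A_1=\tfrac12(\theta+2)P(\theta+1),\qquad
A_2=-\tfrac12\theta(\theta+2)P(\theta+1).
\label{P}
\end{equation}
General Relativity has $P=1$. Each root $\nu$ of $P$ gives a massive AdS-wave
$h=f(u)z^{\nu-1}$.

\subsection{The chiral point}

The value $P(1)$ measures the left central charge. To see this, take the
massless BTZ black hole, which is (\ref{ansatz}) with $h=0$, $u=t+\varphi$ and
$2v=\varphi-t$. Perturb it by $\delta g=\eta(z)du^2$, where $\eta=1$ near
$z=0$ and $\eta=0$ at large $z$. Near the boundary this is the variation
$\delta(\kappa^2)=1$, so the charge of $\xi=\partial_u$ changes by $c_L/6$. By
Stokes' theorem, the change is also a theory-independent multiple of
\begin{equation}
\int_0^\infty\frac{dz}{z}\,\delta E_{uu}
=-\frac12\Big[(\theta+2)P(\theta+1)\eta\Big]_{z=0}^{z=\infty}=P(1).
\end{equation}
General Relativity fixes the constant, and we obtain
\begin{equation}
c_L=\frac{3}{2G}P(1).
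\label{cL}
\end{equation}

Now take $a=\gamma(u)$, independent of $z$. Then $E_{uz}=P(1)z\gamma$, so a
non-zero $\gamma$ requires $c_L=0$. We assume $c_L=0$ from here on. With
$U_0=U(1)$ and $A_2(0)=0$, what remains of (\ref{E}) is
\begin{equation}
E=\big[A_2(\theta)b+A_3(0)\gamma'z^2+U_0\gamma^2z^4\big]du^2 .
\label{Echiral}
\end{equation}

The coefficient $A_3(0)$ is fixed by symmetry. For an increasing M\"obius
function $F$, the map
\begin{equation}
u=F(\tilde u),\qquad z=\sqrt{F'}\,\tilde z,\qquad
v=\tilde v-\frac{F''}{4F'}\tilde z^2
\end{equation}
is an isometry of AdS$_3$. It takes the metric with $\gamma=1$, $b=0$ to the
one with $\tilde\gamma=F'^2$ and $\tilde b=-\tilde\gamma'\tilde z^2/8$. It
takes $E=U_0z^4du^2$ to $U_0\tilde\gamma^2\tilde z^4d\tilde u^2$. The terms
proportional to $\tilde\gamma'$ in (\ref{Echiral}) must therefore cancel,
which gives $A_3(0)=A_2(2)/8$. The field equations reduce to
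\begin{equation}
\theta(\theta+2)P(\theta+1)\Big(b+\frac18\gamma'z^2\Big)=2U_0\gamma^2z^4 .
\end{equation}

If $P(5)\neq0$, this is solved by
\begin{equation}
h=\kappa^2+\gamma(u)\,v-\frac18\gamma'(u)z^2-\frac{q}{96}\gamma(u)^2z^4
+f(u)z^{\nu-1},\qquad q=-\frac{8U_0}{P(5)},
\label{sol}
\end{equation}
with $\gamma$ and $f$ arbitrary. Here $\nu>1$ is a root of $P$, and $f=0$ if
there is no such root. If $P(5)=0$, then (\ref{sol}) is a solution with
$\gamma=0$, and the root $\nu=5$ is available. Every chiral theory thus admits
at least one of the two arbitrary functions.

By (\ref{S}), $S_{uz}=z\gamma$. When $\gamma\equiv0$ we have instead
$S_{uu}=-\frac12(\nu^2-1)fz^{\nu-1}$. The solution is therefore an Einstein
space only if both functions vanish identically.

\subsection{TMG coupled to NMG}

For the theory (\ref{GMG}) we can find $P$ and $q$ by a direct computation,
which also checks the argument above. In the metric (\ref{ansatz}),
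\begin{equation}
\nabla du=\tfrac12H_v\,du^2+\frac2z\,du\,dz,\qquad
\nabla dz=\tfrac12H_z\,du^2+\frac2z\,dz^2-z\,g .
\label{nabla}
\end{equation}
Define $(\mathcal DT)_{\mu\nu}=-\varepsilon_\mu{}^{\alpha\beta}\nabla_\alpha
T_{\beta\nu}$, so that $C=-\mathcal DS$. Let $a=\gamma(u)$, and let
$T=2\alpha(u)z\,du\,dz+\beta(u,z)\,du^2$. Then (\ref{nabla}) gives
\begin{equation}
(\mathcal D-1)T=\big(\theta\beta-\alpha'z^2-\tfrac12\alpha\gamma z^4\big)du^2 .
\label{D}
\end{equation}
The tensor $S$ has this form, with $\alpha=\gamma$ and
$\beta=-\frac12\theta(\theta+2)b$. Its matrix square is
$S^2=\gamma^2z^4du^2$.

Since $S$ is traceless and divergence-free, and $\mathrm{tr}\,S^2=0$, the
three-dimensional expression for the Riemann tensor gives
\begin{equation}
R_{\mu\alpha\nu\beta}S^{\alpha\beta}=(S-2S^2)_{\mu\nu},\qquad
\square S=\mathcal D^2S-3S+3S^2 .
\end{equation}
It follows that $K=2\mathcal D^2S-S-2S^2-\frac12g$, and (\ref{GMG}) becomes
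\begin{equation}
E=P(\mathcal D)S-\frac{S^2}{m^2},\qquad
P(x)=1-\frac1{2m^2}-\frac{x}{\mu}+\frac{x^2}{m^2}.
\end{equation}
The operator $\mathcal D$ acts on $\beta\,du^2$ as $\theta+1$, so this is the
polynomial defined in (\ref{P}). Notice that (\ref{cL}) reproduces (\ref{cc}).

On the chiral line, $P(x)=(x-1)(x-\nu)/m^2$ with $\nu=m^2-\frac12$. By
(\ref{D}), the field equations are
\begin{equation}
(\theta+1-\nu)\Big[\tfrac12\theta^2(\theta+2)b+\gamma'z^2
+\tfrac12\gamma^2z^4\Big]+\gamma^2z^4=0 .
\end{equation}
In TMG the square bracket itself must vanish. For (\ref{sol}) with $f=0$ the
bracket equals $\frac12(1-q)\gamma^2z^4$, and so
\begin{equation}
\nu=m^2-\frac12,\qquad q=\frac{15-2m^2}{11-2m^2},
\label{qGMG}
\end{equation}
with $q=1$ in TMG. For constant $\gamma$ we recover the coefficient $1/96$ of
\cite{CdBD} and the parameter $n=1/q$ of \cite{GGL}.

\subsection{The black hole quotient}

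The time-dependent solutions of \cite{CdBD,GGL} are made periodic by a
translation in the $(u,v)$ plane. This gives $g_{--}=0$, which is why their
charges vanish. We use instead the identification
\begin{equation}
(u,v,z)\sim(u+2\pi,\;e^{4\pi k}v,\;e^{2\pi k}z),\qquad k>0 .
\label{ident}
\end{equation}
It preserves (\ref{sol}) if
\begin{equation}
\gamma=4k\,e^{-2ku}\Phi(u),\qquad f=e^{-(\nu-1)ku}\Psi(u),
\label{profiles}
\end{equation}
with $\Phi$ and $\Psi$ periodic. Introduce coordinates $(t,\varphi,r)$, with
$r>0$, by
\begin{equation}
u=t+\varphi,\qquad z=\frac{e^{-k(t-\varphi)}}{r},\qquad
v=\frac{r^2-2k^2}{4k}\,z^2 .
\label{coords}
\end{equation}
They cover the region $v>-kz^2/2$, and (\ref{ident}) becomes
$\varphi\sim\varphi+2\pi$. With $x=t-\varphi$ we have
\begin{equation}
\frac{dz}{z}=-\frac{dr}{r}-k\,dx,\qquad
\frac{2\,dv}{z^2}=2k\frac{dr}{r}-(r^2-2k^2)\,dx ,
\end{equation}
and completing the square in (\ref{ansatz}) yields (\ref{BH}). Since
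$ze^{-ku}=\zeta$, we also have
\begin{equation}
\gamma z^2=4k\Phi\zeta^2,\qquad \gamma v=(r^2-2k^2)\Phi\zeta^2,\qquad
\gamma'z^2=4k(\Phi'-2k\Phi)\zeta^2 .
\end{equation}
These turn (\ref{sol}) into (\ref{hBH}), which proves (a).

For $\Phi=\Psi=0$ the metric is BTZ, in coordinates that cross the future
horizon at $r^2=2k(k+\kappa)$. For $t\geq0$ and $r$ bounded away from zero,
the hair obeys
\begin{equation}
\big|(r\partial_r)^i\partial_t^j\partial_\varphi^n(h-\kappa^2)\big|
\leq C_{ijn}\,e^{-\epsilon t}
\label{decay}
\end{equation}
for some $\epsilon>0$. The simplest example in chiral gravity has $\kappa=k$
and constant $\Phi>0$:
\begin{equation}
ds^2=\Big(\frac{dr}{r}+2k\,dt\Big)^2+r^2(-dt^2+d\varphi^2)
+\Big[\Phi e^{-4kt}\Big(1-\frac{k^2}{r^2}\Big)
-\frac{k^2\Phi^2e^{-8kt}}{6r^4}\Big](dt+d\varphi)^2 .
\label{example}
\end{equation}

\section{Causal structure}

\subsection{A criterion for a regular exterior}

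In the coordinates $(t,u,r)$ the metric reads
\begin{equation}
ds^2=\Big(\frac{dr}{r}+2k\,dt\Big)^2-2r^2dt\,du+g_{\varphi\varphi}\,du^2,
\qquad g_{\varphi\varphi}=r^2-k^2+h,\qquad
g^{tt}=-\frac{g_{\varphi\varphi}}{r^4}.
\label{tu}
\end{equation}
It is smooth and Lorentzian for all $r>0$ and $t\in\mathbb R$. The vector
$-\partial_v$ of (\ref{ansatz}) is null and nowhere zero, and (\ref{ident})
only rescales it by a positive factor. We take it to point to the future. By
(\ref{coords}), $-\partial_vt=1/(rz)^2>0$. Hence $t$ strictly increases along
future-directed causal curves wherever $g_{\varphi\varphi}>0$.

In (\ref{example}), $g_{\varphi\varphi}$ is negative at small $r$, and this
region reaches arbitrarily large $r$ as $t\to-\infty$. We have to show that it
is hidden from the boundary nonetheless. Suppose that we find a function
$W=v-V(u,z)$, with $V\geq0$ scaling like $v$ under (\ref{ident}), such that
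\begin{enumerate}
\item[(i)] $dW$ is timelike on $W=0$;
\item[(ii)] $g_{\varphi\varphi}>0$ on $W\geq0$;
\item[(iii)] $W>0$ at large $r$, uniformly on bounded intervals of $t$.
\end{enumerate}

Since $-\partial_vW=-1$, condition (i) implies that future-directed causal
curves cross $W=0$ only towards $W<0$. By (iii), no point with $W\leq0$ can
send a signal to the conformal boundary. There is therefore a black hole. Its
exterior, the causal past of the boundary, lies in $W>0$. By (ii), $t$ is a
time function there, so no closed causal curve meets the exterior.

Next, $W\geq0$ implies $r^2\geq2k^2$. A slab $\{W\geq0,\ t_1\leq t\leq t_2\}$
is thus compact once the boundary $1/r=0$ is attached. The conformal metric
$ds^2/r^2$ is continuous and non-degenerate on the slab, and $dt$ is timelike
there. Causal curves in it consequently have bounded velocities $d\varphi/dt$
and $d(1/r)/dt$. A past-directed causal curve that starts in the exterior
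stays in $W>0$. If $t$ remains bounded along it, it converges either to a
regular point or to a point of the boundary.

Every past-inextendible causal curve in the exterior therefore comes from the
boundary or from $t=-\infty$. Curves of the second kind do not lie in the
future of any point. This is the usual sense in which naked singularities are
absent. As for the eternal BTZ black hole, it puts no restriction on the
initial boundary $t=-\infty$. We call an exterior with these properties
\textit{regular}.

\subsection{Late times}

Let the theory and the profiles be arbitrary. By (\ref{decay}), there is a
$t_0$ such that $h\geq\kappa^2/2$ for $t\geq t_0$ and $r^2\geq2k^2$. Take
$W=v$. By (\ref{inverse}), $g^{-1}(dv,dv)=-z^4h<0$ on $W=0$. Also
$g_{\varphi\varphi}>k^2$ on $W\geq0$, and (iii) is evident. The criterion thus
applies to the portion $t\geq t_0$ of the spacetime, with the smooth slice
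$t=t_0$ in place of $t=-\infty$. This proves (c).

\subsection{All times}

At early times the hair is large, and the surface $W=0$ has to move outwards
with it. The appropriate choice is
\begin{equation}
W=v-\frac{\gamma z^4}{32}
=\frac{z^2}{4k}\Big(r^2-2k^2-\frac{k^2\Phi\,e^{-4kt}}{2r^2}\Big).
\label{W}
\end{equation}
By (\ref{profiles}), the hypotheses of (d) imply $\gamma\geq0$,
$\gamma'\leq0$ and $f\geq0$. In particular $V\geq0$. Condition (iii) follows
from the second expression in (\ref{W}).

From (\ref{inverse}),
\begin{equation}
g^{-1}(dW,dW)=z^4\Big(\frac{\gamma^2z^4}{64}-\frac{\gamma'z^2}{16}-h\Big).
\end{equation}
Substituting (\ref{sol}) with $v=\gamma z^4/32$, we find
\begin{equation}
g^{-1}(dW,dW)\big|_{W=0}
=-z^4\Big(\kappa^2-\frac{\gamma'z^2}{16}+\frac{3-2q}{192}\gamma^2z^4
+fz^{\nu-1}\Big)\leq-\kappa^2z^4 .
\end{equation}
This is (i). On $W\geq0$ we have $\gamma v\geq\gamma^2z^4/32$, and so
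\begin{equation}
h\geq\kappa^2-\frac{\gamma'z^2}{8}+\frac{3-q}{96}\gamma^2z^4+fz^{\nu-1}
\geq\kappa^2 .
\end{equation}
Hence $g_{\varphi\varphi}\geq k^2+\kappa^2$, which is (ii). This proves (d),
with no restriction on the size of the hair.

In the theory (\ref{GMG}), Eq.~(\ref{qGMG}) gives $q\leq3/2$ for $m^2\leq3/2$,
for $m^2>11/2$, and in TMG. For every $m^2>3/2$ we have $\nu>1$, and we may
take $\Phi=0$ and $\Psi>0$. These two cases cover the whole chiral line. In a
general theory $U_0$ and $P(5)$ depend continuously on the couplings, and TMG
has $q=1$ and $P(5)=-4$. The condition $q\leq3/2$ therefore holds for all
sufficiently small higher-derivative deformations of chiral gravity that keep
$c_L=0$.

\subsection{The bound on $q$ is sharp}

Let $q>3/2$ and $\Psi=0$, and let $\Phi$ be a positive constant. In terms of
$w=k^2\Phi e^{-4kt}/r^4$,
\begin{equation}
\frac{k^2g_{\varphi\varphi}}{r^4}=w-\frac{q}{6}w^2+\frac{k^2(1-w)}{r^2}
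+\frac{k^2(\kappa^2-k^2)}{r^4}
\leq\min\Big(w,\frac{3}{2q}\Big)+\frac{k^2}{r^2}+\frac{k^2\kappa^2}{r^4}.
\label{bound}
\end{equation}
Consider the curves $dr/dt=r(p-2k)$, $du/dt=p^2/r^2$, with $p>0$. By
(\ref{tu}), their tangent has squared norm
$-p^2(1-p^2g_{\varphi\varphi}/r^4)$. They are timelike whenever
$p^2g_{\varphi\varphi}<r^4$, and they are then future-directed because $u$
increases. Along them $d\log w/dt=-4(p-k)$.

Start at $w=12/q$ and very large $r$. There $g_{\varphi\varphi}<0$, so the
starting point lies on a closed timelike curve. First take a constant $p$ with
$k<p<k\sqrt{2q/3}$. After a time that does not depend on the initial radius,
we have $w\leq1/10$. During this time $r$ changes by a bounded factor, so it
stays large, and (\ref{bound}) shows that the curve is timelike.

Next take $p=3k$. The curve remains timelike by (\ref{bound}), while $r$ grows
and $w$ decreases. Once $t\geq0$ and $r$ is large enough,
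$g_{\varphi\varphi}\leq2r^2$. The choice $p=r/2$ then takes the curve to the
boundary in a finite time. This proves (e).

\section{Conserved charges}

\subsection{Asymptotic behavior}

For $r^2>2k^2$, define
\begin{equation}
\rho=\sqrt{r^2-2k^2},\qquad y^+=t+\varphi+\frac{k}{\rho^2},\qquad
y^-=t-\varphi+\frac1k\log\frac r\rho .
\end{equation}
Then $z=e^{-ky^-}/\rho$ and $v=e^{-2ky^-}/4k$, and (\ref{ansatz}) becomes
\begin{equation}
ds^2=\frac{d\rho^2}{\rho^2}-\rho^2dy^+dy^-+k^2(dy^-)^2
+h\Big(dy^++\frac{2k\,d\rho}{\rho^3}\Big)^2 .
\label{asym}
\end{equation}
At large $\rho$ the function $h$ tends to
$\kappa^2+\Phi(y^+)e^{-2k(y^++y^-)}$, with no logarithmic term. The conditions
(\ref{bc}) are therefore satisfied. Ref.~\cite{GGL} asks for a faster decay of
the mixed components. This is achieved by the further shift
$y^-\to y^--4k\int_\rho^\infty h\,d\rho'/\rho'^5$, which makes them
$\mathcal O(\rho^{-5})$.

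\subsection{Mass and angular momentum}

The charges can be computed without the explicit form of $\chi_\xi$. Let
$g_s$, $0\leq s\leq1$, be the solution with profiles $(s\Phi,s\Psi)$, so that
$g_0$ is BTZ. Let $\xi$ be $\partial_t$ or $\partial_\varphi$. Denote by
$I(t,r)$ the integral of $\chi_\xi[\partial_sg_s;g_s]$ over a circle of
constant $t$ and $r$.

We estimate it in the frame $(r\,dt,\ r\,d\varphi,\ dr/r+2k\,dt)$. For
$t\geq0$ and large $r$, the metric, its inverse, the connection and the
curvature are bounded in this frame, together with their derivatives. By
(\ref{decay}), $\partial_sg_s$ and $\mathcal L_\xi g_s$ are
$\mathcal O(e^{-\epsilon t}r^{-2})$, and so are their derivatives. The vector
$\xi$, its derivatives and the length of the circle are $\mathcal O(r)$. Thus
\begin{equation}
|I(t,r)|\leq Ce^{-\epsilon t},\qquad t\geq0,
\end{equation}
uniformly at large $r$.

The same power counting in $r$ holds on any bounded interval of $t$. The
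right-hand side of (\ref{flux}) is $\mathcal O(r^{-4})$, while the cylinder
between two times $t$ and $t'$ has area $\mathcal O(r^2)$. Hence
$I(t,r)-I(t',r)\to0$ as $r\to\infty$. It follows that
$\limsup_{r\to\infty}|I(t,r)|\leq Ce^{-\epsilon t'}$ for every $t'\geq0$, and
so $I(t,r)\to0$. The charges do not depend on $s$, and (\ref{BTZcharges})
gives
\begin{equation}
L_0=0,\qquad M=\bar L_0=\frac{c_Rk^2}{6}.
\end{equation}
This completes the proof of (b).

For the theory (\ref{GMG}) the result is $M=k^2/(2G\mu)$. In chiral gravity it
is $M=k^2/2G$. The same value follows from applying the boundary stress tensor
quoted in \cite{CdBD} to (\ref{asym}), since that tensor depends only on
$g_{--}$.

\section{Conclusions}

Chiral gravity has exact non-Einstein black holes of every positive mass that
obey Brown-Henneaux boundary conditions and have a regular exterior at all
times. Such black holes exist along the entire chiral line of TMG coupled to
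NMG, and their charges are non-zero wherever $c_R\neq0$. The vanishing charges
and visible pathologies of the time-dependent solutions of \cite{CdBD,GGL} are
thus not general features of the non-Einstein sector. There is no conflict
with \cite{MSS}, because our solutions are neither stationary nor
perturbations of global AdS$_3$.

Changing the action does not eliminate these solutions. By (\ref{cL}), the
condition $c_L=0$ is the very equation that frees the function $\gamma(u)$.
Higher-derivative terms can only change the number $q$, or replace this mode
by a massive one.

The results have some limitations. In theories with $q>3/2$ and no root
$\nu>1$, we obtain regular exteriors only to the future of an initial slice.
The hair grows towards $t=-\infty$, as a quasinormal mode does, and we do not
claim that the metric extends smoothly through a past horizon. Closed timelike
curves may occur inside the black hole. Finally, our construction is
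Lorentzian, and it does not decide whether smooth complex saddle points
contribute to the Euclidean partition function.

\end{document}
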